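\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\er}{\mathfrak e}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

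\begin{document}

\title[Ideal flow around a thin obstacle]{Two Dimensional Ideal Flow Around a Thin Obstacle: Uniqueness of the Limit and Convergence of the Whole Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When smooth obstacles shrink to an arc, a subsequence of the associated planar Euler flows converges to a flow outside the arc, by a theorem of Lacave [Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 1121--1148]. We prove that the limit flow is unique and that the whole family converges, at a power rate in the Hausdorff distance, up to the first time at which an endpoint of the arc is a stagnation point lying in the support of the vorticity. For generic initial vorticity there is no such time. The vorticity is merely bounded, may change sign and may touch the arc.
\end{abstract}

\maketitle

\section{Introduction}

We study whether the ideal flow around a very thin obstacle is determined by the curve which the obstacle approximates. Let $\G$ be a Jordan arc of class $C^3$ with endpoints $P_1,P_2$, and let $\Pi=\R^2\setminus\G$. By an \emph{obstacle} we mean a compact connected set, not a point, with connected complement. Let $\cC_\e$ be obstacles at Hausdorff distance at most $\e$ from $\G$. We fix a bounded, compactly supported vorticity $\om_0$ and a circulation $\gamma$, and we denote by $(u^\e,\om^\e)$ any solution of the Euler equations outside $\cC_\e$ with these data, extended by zero (Definition \ref{def}). For smooth obstacles and data, this is the classical solution of Kikuchi \cite{Ki}.

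After the work \cite{ILL} on obstacles shrinking to a point, Lacave \cite[Theorem 1.1]{L09} treated obstacles shrinking to a $C^2$ arc. For $\om_0\in C^\infty_c(\Pi)$, and under assumptions on the conformal maps, he obtained a \emph{subsequence} along which $u^\e$ converges in $L^2_{\rm loc}$, and $\om^\e$ weakly, to a solution in $\Pi$. G\'erard-Varet and Lacave \cite{GL} extended this compactness to Hausdorff approximations of general obstacles. To dispense with the subsequence one needs uniqueness in $\Pi$. Yudovich's theorem \cite{Yu} does not provide it, because the limit velocity is in general of size $|x-P_j|^{-1/2}$ near $P_j$.

The closest uniqueness result is in \cite{L15}. It requires $\om_0$ to be supported away from the boundary, with $\om_0\le0$ and $\gamma\ge-\int\om_0$, or the opposite signs. These conditions keep the vorticity away from the boundary. In bounded domains, uniqueness holds while the vorticity stays constant near the singular boundary points \cite{LZ,HZ,HZ2}, but particles can reach a reentrant corner in finite time \cite{LZ}. Arbitrary bounded vorticity is allowed for acute corners \cite{LMW} and for a class of domains including those of class $C^{1,\alpha}$, $\alpha>1/2$ \cite{AN2}. An obtuse sector is treated in \cite{AN1} under conditions on the sign and the support.

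Here there is no sign condition, and vorticity may flow through the singularities. Given a solution $(u,\om)$ in $\Pi$, we call $P_j$ a \emph{stagnation point} at time $t$ if $u(t,x)\to0$ as $x\to P_j$. The time $t$ is \emph{critical} if some endpoint is a stagnation point and belongs to $\supp\om(t)$. Let $t^*\in[0,\infty]$ be the first critical time. Our main result is the following.

\begin{theorem}\label{main}
Let $\om_0\in L^\infty_c(\R^2)$, $\gamma\in\R$, and let $(u,\om)$ be a global solution in $\Pi$ with these data.
\begin{itemize}
\item[(a)] Every solution in $\Pi$ with the same data equals $(u,\om)$ on $[0,t^*)$. In particular $t^*$ depends only on $(\om_0,\gamma)$.
\item[(b)] For every $\T<t^*$ and every ball $B$ there are $C,\beta>0$ such that, for all small $\e$,
$$\sup_{0\le t\le\T}\|u^\e(t)-u(t)\|_{L^2(B)}\le C\e^\beta .$$
\item[(c)] $\om^\e\to\om$ strongly in $C([0,\T];L^p(\R^2))$ for all $\T<t^*$ and $1\le p<\infty$.
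\item[(d)] Fix $\gamma$, $M>0$ and a ball $B_0$, and give $\mathcal X=\{\om_0:|\om_0|\le M\mathbf 1_{B_0}\}$ the $L^1$ distance. For every $\T$, the inequality $t^*>\T$ holds on a dense open subset of $\mathcal X$. Hence $t^*=\infty$ on a dense $G_\delta$ subset of $\mathcal X$.
\end{itemize}
\end{theorem}

Thus, for generic data, the limit is unique and the whole family converges for all time. On a given time interval this includes an $L^1$-open and $L^1$-dense set of the smooth data in $\mathcal X$ considered in \cite{L09}. No hypothesis on the conformal maps of the obstacles is needed; we do ask for one more derivative of $\G$. Proposition \ref{examples} lists explicit data with $t^*=\infty$. They include the sign condition of \cite{L15}, without the restriction on the support, and any $\om_0$ with $|\gamma|$ large.

The theorem says nothing after a critical time. In particular we do not decide whether the whole family converges for all time for \emph{every} $\om_0\in C_c^\infty(\Pi)$, and we do not claim genericity in a topology of smooth functions.

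The flow near $P_j$ is described by two numbers. The first, $a_j(t)$, is the coefficient of the square root singularity. When it vanishes, the second, $b_j(t)$, is proportional to the velocity at $P_j$. Stagnation means $a_j=b_j=0$, and a generic curve in the plane avoids the origin. By contrast, a change of sign of $a_j$ cannot be removed by perturbation, so the main task is to pass through the zeros of $a_j$. Near such times the flow has a hyperbolic point close to $P_j$ with unbounded strain. We show that the resulting stretching of a particle is controlled by the change in its distance to the boundary. As a weight, this distance costs exactly one logarithm in the Biot--Savart law, which is the loss that a Yudovich type argument allows.

The Joukowski transform and the estimate of the flux through a cutoff function come from \cite{L09}, and we use the renormalization theory of \cite{DL}. Measuring the separation of particles in a way adapted to a singular velocity is also the idea of Meyer's work \cite{Me} on the vortex-wave system. A Baire category well-posedness theorem for the Euler equations, with rough data and no boundary, is due to Galeati \cite{Ga}.

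Section 2 contains estimates on conformal maps and on the Biot--Savart law. Section 3 defines solutions and describes the flow at the endpoints. The stretching estimate is proved in Section 4. In Section 5 we deduce a stability theorem and parts (a)--(c), and Section 6 proves part (d). The main notations are listed at the end.

\section{The Laplacian outside a thin obstacle}

We identify $\R^2$ with $\C$ and set $E=\{|z|>1\}$, $E_R=\{1<|z|\le R\}$ and $d(z)=|z|-1$. We fix a smooth nondecreasing function $\Phi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$. Constants may depend on $\G$ and, unless stated otherwise, on $R$.

\subsection{Conformal maps}
For an obstacle $\cC$, let $\tilde T:\C\setminus\cC\to E$ be the biholomorphism with $\tilde T(\infty)=\infty$ and $\tilde T'(\infty)>0$. Put $\tilde F=\tilde T^{-1}$ and $\tilde J=|\tilde F'|^2$, and extend $\tilde g=\log|\tilde T|$ by zero on $\cC$. For $\cC=\G$ we write $T,F,J,g$.

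\begin{lemma}\label{F}
$F$ is of class $C^2$ on $\overline E$, with $F''$ bounded. Each $P_j$ has exactly one preimage $\zeta_j\in\pd E$, and $|F'(z)|\asymp\min(1,|z-\zeta_1|,|z-\zeta_2|)$.
\end{lemma}

\begin{proof}
We follow \cite[Proposition 2.2]{L09}. Assume that the endpoints are $\pm1$. The map $Q(w)=\frac12(w+1/w)$ is a double covering of the sphere, branched at $\pm1$. So $Q^{-1}(\G)$ is a Jordan curve, whose exterior is mapped biholomorphically onto $\Pi$. If $\G(0)=1$, write $\frac{\G(t)-1}{\G(t)+1}=th(t)^2$ for small $t$. Here $h\in C^2$, $h(0)\ne0$, and $th'''(t)$ is bounded. Since $\frac{Q(w)-1}{Q(w)+1}=(\frac{w-1}{w+1})^2$, the curve is given near $1$ by $\frac{w-1}{w+1}=\theta h(\theta^2)$, a regular $C^3$ parametrization. The same holds near $-1$.

By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, the conformal map $F_0$ from $E$ onto the exterior of a $C^3$ Jordan curve extends to a $C^2$ diffeomorphism of the closures. Now $F=Q\circ F_0$ and $F'=\frac12(1-F_0^{-2})F_0'$.
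\end{proof}

From now on, $\cC$ is an obstacle at Hausdorff distance at most $\e$ from $\G$, where $0\le\e\le\e_0$ and $\e_0$ is small. The case $\cC=\G$, $\e=0$ is allowed.

\begin{lemma}\label{conf}
We have $|\tilde g-g|\le C\sqrt\e$ on $\C$. With $\eta_\e=C_\G\sqrt\e$ for a suitable $C_\G$, the map $\Psi=T\circ\tilde F$ satisfies
\begin{equation}\label{Psi}
|\Psi-z|+|\Psi'-1|+|\tilde J-J|\le C\sqrt\e/d\qquad\text{on }E_R\cap\{d\ge\eta_\e\}.
\end{equation}
Moreover $\tilde J\asymp1$ for $|z|\ge2$, $\tilde J\le Cd^{-2}$ for $d\le1$, and $\int_{d\le\eta}\tilde J\le C(\eta+\sqrt\e)$ for $\eta\le1$.
\end{lemma}

\begin{proof}
Let $\tilde c=\tilde F'(\infty)\ge\frac14\operatorname{diam}\cC$. For $x_0\in\cC$, the function $f(w)=\tilde c/(\tilde F(1/w)-x_0)$ is univalent in the unit disk, with $f(0)=0$ and $f'(0)=1$. Koebe's bound $|f(w)|\le|w|(1-|w|)^{-2}$ gives
$$|\tilde F(z)-x_0|\ge\tilde c\,(|z|-1)^2/|z|\ge\tilde c\log^2|z|.$$
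Thus $\tilde g\le C\dist(\cdot,\cC)^{1/2}$, and likewise for $g$. The continuous function $\tilde g-g$ is therefore $O(\sqrt\e)$ on $\cC\cup\G$. It is harmonic elsewhere, including at infinity, so the first claim follows from the maximum principle.

Consequently $\Lambda=\log(\Psi/z)$ is holomorphic on $\{d>\eta_\e/2\}\cup\{\infty\}$, real at infinity, and has real part $O(\sqrt\e)$. The gradient estimate for harmonic functions, in the variable $1/z$, gives $|\Lambda|+|z\Lambda'|\le C\sqrt\e(1+1/d)$ for $d\ge\eta_\e$. Since $\tilde F'=F'(\Psi)\Psi'$, this proves \eqref{Psi} and the claim for $|z|\ge2$. The set $\tilde F(E_3)$ lies in $\{g\le2\}$, so Cauchy's estimate gives $\tilde J\le Cd^{-2}$. Finally $\tilde F(\{d\le\eta\})$ lies in $\{g\le\eta+C\sqrt\e\}$, which has area $O(\eta+\sqrt\e)$ because $J$ is bounded.
\end{proof}

\subsection{The Biot--Savart law}
For $0\le\s\le1/3$ define
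$$G_\s(z,y)=\frac1{4\pi}\log\frac{|z-y|^2+\s^2}{|z\bar y-1|^2+\s^2},\qquad K_\s=\na_z^\perp G_\s,\qquad H(z)=\frac{z^\perp}{2\pi|z|^2}.$$
Then $G=G_0$ is the Green function of $E$. We write $K=K_0$ and $K_\s[\mu]=\int_EK_\s(\cdot,y)\mu(y)dy$. The identity
$$|z\bar y-1|^2=|z-y|^2+(|z|^2-1)(|y|^2-1)$$
shows that $G_\s=0$ if $|z|=1$ or $|y|=1$. It also gives, for $z\in\overline E$, $y\in\overline{E_R}$ and $k\le2$,
\begin{equation}\label{ker}
|D_z^kK_\s|\le\frac C{(|z-y|+\s)^{1+k}},\qquad |D_z^k(K_\s-K)|\le\frac{C\min(1,\s^2|z-y|^{-2})}{|z-y|^{1+k}},
\end{equation}
and $|D_yK_\s|\le C(|z-y|+\s)^{-2}$ if in addition $|z|\le R+1$.

Let $\tilde\om$ be bounded, with bounded support, outside $\cC$. The velocity with vorticity $\tilde\om$ and circulation $\tilde\gamma$ is (see \cite{ILL,L09})
\begin{equation}\label{BS}
\tilde u=D\tilde T^t\,\tilde v\circ\tilde T,\qquad\tilde v=\tilde\alpha H+K[\tilde\mu],\qquad\tilde\mu=\tilde J\tilde w,\qquad\tilde w=\tilde\om\circ\tilde F,
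\end{equation}
where $\tilde\alpha=\tilde\gamma+\int\tilde\om$. Since $2\pi|K|\le|z-y|^{-1}+|z-1/\bar y|^{-1}$, there is $C$ independent of the support such that
\begin{equation}\label{far}
|\tilde v|/\tilde J\le C(|\tilde\alpha|+\|\tilde\om\|_{L^1}+\|\tilde\om\|_{L^\infty})\qquad\text{for }|z|\ge3 .
\end{equation}
For $\cC=\G$ the density $\mu$ is bounded, so $v$ is bounded and log-Lipschitz on $\overline E$.

\begin{lemma}\label{vel}
Suppose that $\tilde w$ is supported in $E_R$ and that $|\tilde w|,|\tilde\alpha|\le M$. For $\eta>0$ with $2\eta_\e\le\eta\le1/2$, and with $C$ depending also on $M$:
\begin{itemize}
\item[(i)] $|\tilde v|\le C$ and $|\tilde v-\tilde\alpha H-K_\s[\tilde\mu]|\le C(\s+\sqrt\e/\eta)$ on $\{d\ge\eta\}$;
\item[(ii)] $\int_{d\le\eta}|\tilde v|^2\le C\eta$;
\item[(iii)] $\int|\tilde v\cdot\na[\Phi(d/\eta)]|\le C\int|\tilde\mu|\min(1,\eta/d)\le C\eta\log(1/\eta)$.
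\end{itemize}
The first inequality in (iii) holds for every $\eta\in(0,1/2]$.
\end{lemma}

\begin{proof}
Split $\tilde\mu=\mu_1+\mu_2$ with $\mu_2=\tilde\mu\mathbf 1_{d\le\eta_\e}$. By Lemma \ref{conf}, $|\mu_1|\le C$, $\|\mu_2\|_{L^1}\le C\sqrt\e$ and $d^2|\mu_2|\le C$. Together with \eqref{ker}, this gives (i) and the second inequality in (iii).

If $\psi$ is the Green potential of $\mu_2\mathbf 1_{d>1/n}$, Hardy's inequality yields
$$\|\na\psi\|_{L^2}^2\le\int|\mu_2\psi|\le C\|d\mu_2\|_{L^2}\|\na\psi\|_{L^2}\le C\e^{1/4}\|\na\psi\|_{L^2}.$$
Letting $n\to\infty$ we get $\|K[\mu_2]\|_{L^2}^2\le C\sqrt\e$, and (ii) follows.

On the circle $d(z)=x\le1$, the function $G(\cdot,y)$ is monotone in $|z-y|$. Its total variation there is therefore at most
$$2\max|G(\cdot,y)|\le\frac1{2\pi}\log\Bigl(1+\frac{Cx\,d(y)}{(x-d(y))^2}\Bigr).$$
The average of this over $x\in[\eta,2\eta]$ is at most $C\min(1,\eta/d(y))$. The normal component of $K(\cdot,y)$ is, up to sign, the tangential derivative of $G(\cdot,y)$, and that of $H$ is zero. This proves (iii).
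\end{proof}

\section{Flow outside an arc}

\subsection{Weak solutions}

\begin{definition}\label{def}
A \emph{solution} outside $\cC$ on $[0,\T]$ with data $(\tilde\om_0,\tilde\gamma)$ is a bounded function $\tilde\om$ on $[0,\T]\times(\R^2\setminus\cC)$, with bounded support and weak-$*$ continuous in time, such that $\tilde\om(0)=\tilde\om_0$ outside $\cC$ and
$$\pd_t\tilde\om+\diver(\tilde u\tilde\om)=0\qquad\text{in the sense of distributions on }(0,\T)\times(\R^2\setminus\cC).$$
Here $\tilde u$ is given by \eqref{BS} with the constant $\tilde\alpha=\tilde\gamma+\int\tilde\om(0)$. Both $\tilde u$ and $\tilde\om$ are extended by zero on $\cC$.
\end{definition}

The classical solutions outside smooth obstacles and the limits obtained in \cite{L09} are solutions in this sense. Global solutions in $\Pi$ exist for all data; see \cite{L09,GL}, or Remark \ref{exist} for a proof with the present definition. In the variable $z$ the equation reads $\pd_t(\tilde J\tilde w)+\diver(\tilde v\tilde w)=0$.

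\begin{lemma}\label{renorm}
Let $\tilde v$ come from a solution. Let $\vartheta$ be bounded, with bounded support and weak-$*$ continuous in time, and assume $\pd_t(\tilde J\vartheta)+\diver(\tilde v\vartheta)=0$ in $(0,\T)\times E$. Then $\tilde J\vartheta\in C([0,\T];L^1)$. For every Lipschitz $\mathcal B$ with $\mathcal B(0)=0$ and every $\f\in C^1([0,\T]\times\overline E)$,
\begin{equation}\label{weak}
\Bigl[\int_E\tilde J\mathcal B(\vartheta)\f\Bigr]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_E\mathcal B(\vartheta)(\tilde J\pd_t\f+\tilde v\cdot\na\f).
\end{equation}
\end{lemma}

\begin{proof}
We use the theorem of DiPerna and Lions \cite{DL} in its local form. For a divergence-free field in $L^1_tW^{1,1}_{\rm loc}$ of an open set, every bounded, weakly continuous solution of the transport equation is continuous into $L^1_{\rm loc}$, and its compositions with Lipschitz functions are solutions. This applies to $\tilde u$ by interior elliptic regularity. It gives the time continuity, and \eqref{weak} with $\f$ replaced by $\Phi(d/\eta)\f$. As $\eta\to0$, the term containing the gradient of the cutoff tends to zero, by Lemma \ref{vel}(iii) and dominated convergence.
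\end{proof}

In particular the $L^p$ norms of $\tilde\om$ are conserved, and $\vartheta$ is determined by its value at one time. We may also take $\mathcal B=|\cdot|$ and for $\f$ a monotone function of $|z-z_0|\pm Ct$. With \eqref{far}, this shows that the radius of the support grows at most linearly, uniformly in $\cC$. For $\cC=\G$, the field $v/J$ is bounded away from $\zeta_1,\zeta_2$. Hence if $w(t_0)$ vanishes near $\zeta_j$, then $w$ vanishes near $(t_0,\zeta_j)$.

\subsection{The flow at the endpoints}
Let $(u,\om)$ be a solution in $\Pi$ on $[0,\T]$, with $w$ supported in $E_R$. Write $\zeta_j=e^{i\theta_j}$ and $\Theta(\theta,y)=(|y|^2-1)/|y-e^{i\theta}|^2$, and set
\begin{equation}\label{ab}
a_j(t)=\frac1{2\pi}\Bigl(\alpha-\int\Theta(\theta_j,y)\mu(t,y)dy\Bigr),\qquad b_j(t)=-\frac1{2\pi}\int\pd_\theta\Theta(\theta_j,y)\mu(t,y)dy .
\end{equation}
Since $J\le C|y-\zeta_j|^2$, these integrals pair $w$ with functions bounded on $E_R$. So $a_j$ and $b_j$ are continuous. For $0<\s\le1/3$ put
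$$L=\log(1/\s),\qquad V=\alpha H+K_\s[\mu].$$

\begin{lemma}\label{V}
The field $V$ is of class $C^1$ on $[0,\T]\times\overline E$, divergence free, tangent to $\pd E$, and $|V-v|\le C\s$. For $z\in\overline{E_{R+1}}$ and $\varrho=|z-\zeta_j|$,
\begin{gather}
|V(t,z)-V(t,\zeta_j)|\le C\varrho,\qquad|\pd_tV|\le C(1+L|V|),\label{V1}\\
|DV(t,z)-\mathsf M_j(t)|\le C(\s+\varrho+L\varrho^2),\qquad\mathsf M_j=\begin{pmatrix}b_j&-a_j\\-a_j&-b_j\end{pmatrix}.\label{V2}
\end{gather}
The matrix is written in the basis $e_1=i\zeta_j$, $e_2=\zeta_j$, and $C$ is independent of $\s$. Also $v(t,\zeta_j)=a_j(t)e_1$.
\end{lemma}

\begin{proof}
The bound on $V-v$ follows from \eqref{ker}. By \eqref{weak}, $\pd_tV=\int(v(y)\cdot\na_y)K_\s(z,y)\,w(y)dy$, which is continuous. Inserting $|v(y)|\le|V(z)|+C\s+C|y-z|^{1/2}$ gives the bound on $\pd_tV$.

Let $X$ be one of the fields $H$ or $K(\cdot,y)$, $y\in E$. Near $\zeta_j$ it is smooth, divergence free, curl free and tangent to the circle. Its tangential component at $e^{i\theta}$ is $1/2\pi$, respectively $-\Theta(\theta,y)/2\pi$. Let $a$ and $b$ be this component and its $\theta$-derivative at $\theta_j$. Differentiating along the circle gives $DX(\zeta_j)e_1=be_1-ae_2$, and $DX$ is symmetric and trace free. Integrating in $y$, we find
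$$v(\zeta_j)=a_je_1,\qquad\alpha DH(\zeta_j)+\int D_zK(\zeta_j,y)\mu(y)dy=\mathsf M_j.$$
Since $|\mu(y)|\le C|y-\zeta_j|^2$, \eqref{ker} gives $|DV(\zeta_j)-\mathsf M_j|\le C\s^2L\le C\s$.

To compare $z$ with $\zeta_j$, split the integrals at $|y-\zeta_j|=2\varrho$. The inner part contributes $O(\varrho)$ to the difference of the values of $V$, and $O(L\varrho^2)$ to that of $DV$. In the outer part we use the mean value theorem, along the circle from $\zeta_j$ to $z/|z|$ and then radially. It contributes at most $C\varrho\int|y-\zeta_j|^{-3}|\mu|\le C\varrho$ to each.
\end{proof}

\begin{lemma}\label{stag}
$P_j$ is a stagnation point at time $t$ if and only if $a_j(t)=b_j(t)=0$. The set of critical times is closed.
\end{lemma}

\begin{proof}
Lemma \ref{V} with $\s=\varrho^2$ gives $v(z)=a_je_1+\mathsf M_j(z-\zeta_j)+O(\varrho^2)$. Since $|u\circ F|=|v|/|F'|\asymp|v|/\varrho$ near $\zeta_j$, the first claim follows. The second follows from the continuity of $a_j,b_j$ and the remarks after Lemma \ref{renorm}.
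\end{proof}

Thus $t^*>0$ whenever $\om_0$ vanishes near the endpoints, as it does in \cite{L09}.

\begin{proposition}\label{examples}
We have $t^*=\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $|\gamma|>C(\|\om_0\|_{L^1}+\|\om_0\|_{L^1}^{3/4}\|\om_0\|_{L^\infty}^{1/4})$, where $C$ depends only on $\G$;
\item[(ii)] $\om_0\le0$ and $\gamma\ge-\int\om_0$, or both inequalities are reversed;
\item[(iii)] $\G=[-1,1]$, $\gamma=0$, and $\om_0$ is odd in $x_2$ and nonnegative for $x_2>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\om_0\not\equiv0$. By Lemma \ref{F}, $0<\Theta(\theta_j,T(x))\le C(1+|x-P_j|^{-1/2})$. The sign and the norms of $\om$ are conserved, so in cases (i) and (ii) formula \eqref{ab} shows that $a_j$ never vanishes. In case (iii), the Yudovich solution in the whole plane keeps the symmetry and the sign. Its stream function vanishes on $\G$ and at infinity, so it is a solution in $\Pi$. It satisfies $u_1(t,P_j)=\frac1\pi\int_{y_2>0}y_2|y-P_j|^{-2}\om\,dy>0$.
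\end{proof}

\section{{\it A priori} estimates}

In this section and the next, $(u,\om)$ is a solution in $\Pi$ with no critical time in $[0,\T]$, and $w$ is supported in $E_{R-1}$. Constants may depend on this solution, but not on the parameters $\s$ and $\tau$ below. We always take $\s$ small enough.

By compactness there are $c>0$ and $0<\ell\le|\zeta_1-\zeta_2|/6$ with the following property. On each sufficiently short interval $I\subset[0,\T]$, each endpoint can be given one of four types, valid throughout $I$:
\begin{center}
(T$_0$) $w=0$ on $B(\zeta_j,5\ell)$;\quad (T$_1$) $|a_j|\ge c$;\quad (T$_+$) $b_j\ge c$;\quad (T$_-$) $b_j\le-c$.
\end{center}
Reversing time, together with the signs of $u$, $\om$ and $\gamma$, exchanges (T$_+$) and (T$_-$). We fix such an interval $I$, with left endpoint $t_0$ and $|I|\le1$.

\subsection{Regularized flow and cutoff function}
Set
$$r=(J+\s^6)^{1/2},\qquad U=V/r^2 .$$
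By Lemma \ref{F}, $|\na r|\le C$. The field $U$ is $C^1$ and tangent to $\pd E$. Let $Z_{t',t}(z)$ be the position at time $t'$ of its trajectory passing through $z$ at time $t$. Outside the disks $B(\zeta_j,\ell/2)$ we have $|U|\le c_*$, with $c_*$ independent of $\s$. We require $c_*|I|\le\ell/2$. Define
$$\chi(z)=\Phi(d/\s^2)\,\Phi(R+1-|z|)\prod_{j\text{ of type (T}_0)}\Phi(|z-\zeta_j|/\ell),\qquad A=\supp\chi .$$
A \emph{path} is a piece of trajectory $Z:[t',t]\to E$, with $[t',t]\subset I$, whose two ends lie in $A$. It stays in $E_{R+1}$. It is a \emph{$j$-path} if it stays at distance at least $\ell$ from the other point $\zeta_{3-j}$. Every path is a $1$-path or a $2$-path.

\subsection{Stretching estimate}
Let $0<\tau\le c_0/L$, where $c_0$ is a small constant. For a given $j$, write $V(t,\zeta_j)=\bar a(t)e_1$, and along a trajectory set
$$\rho(t)=(\tau^{3/2}+\tau|\bar a(t)|)^{1/3},\qquad\kappa(t)=\tau/\rho(t),\qquad m(t)=1+\kappa(t)|U(t,Z(t))| .$$
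The length $\rho$ measures how far from $\zeta_j$ a particle can travel in time $\tau$.

\begin{proposition}\label{key}
Suppose that endpoint $j$ is not of type {\rm(T$_-$)}. There is $C_0\ge1$ such that every $j$-path satisfies
\begin{equation}\label{k1}
\|DZ_{t',t}(Z(t))\|\le C_0^{1+(t-t')/\tau}\,\frac{d(Z(t'))}{d(Z(t))}\,m(t').
\end{equation}
On every subinterval of $[t',t]$ of length at most $\tau$,
\begin{equation}\label{k2}
\int m\,dt+\int(mr)^2dt\le C\tau .
\end{equation}
\end{proposition}

\begin{proof}
Write $\zeta=\zeta_j$ and $b=b_j$, and use coordinates in the basis $(e_1,e_2)$. Along the path, $|Z-\zeta|\le Cr$. We introduce a new time by $ds=r^{-2}dt$. A dot denotes $d/dt$ and a prime denotes $d/ds$, so that $Z'=V$. Put
$$\er=|V|+Lr^2+1/L.$$
Then $r+\s\le C\er$ and $|a_j|\le|V|+C(r+\s)$. Lemma \ref{V} gives, along the path,
\begin{gather}
|V-\bar ae_1|\le Cr,\qquad|DV|+|d'/d|\le C(1+Lr^2),\label{p1}\\
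|DV-b\operatorname{diag}(1,-1)|+|d'/d+b|\le C\er .\label{p2}
\end{gather}
For the bounds on $d'/d$, let $n=Z/|Z|=e_2+O(r)$. By tangency, $d'/d$ is the average of $n\cdot DV\,n$ over the segment $[n,Z]$, whose points are within $|Z-\zeta|$ of $\zeta$.

Let $p$ solve $\dot p=-DU^tp$, so that $p(t)=DZ_{t',t}(Z(t))^t\,p(t')$, and let $q=-U\cdot p$. Differentiating, we obtain
\begin{equation}\label{pq}
p'=-DV^tp-q\na(r^2),\qquad q'=-\pd_tV\cdot p .
\end{equation}
No negative power of $r$ appears in this system. Set $N=|p|+\kappa|q|$, so that $|p|\le N\le m|p|$.

Consider a subinterval $[t_1,t_2]$ of length at most $\tau$. Let $[s_1,s_2]$ be the corresponding range of $s$, $S=s_2-s_1$ and $d_i=d(Z(t_i))$. By \eqref{V1}, $|\dot{\bar a}|\le C(1+L|\bar a|)$. For small $c_0$ this gives
\begin{equation}\label{abar}
|\bar a(t)-\bar a(t_1)|\le\tfrac14|\bar a(t_1)|+C\tau\qquad\text{on }[t_1,t_2].
\end{equation}
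Thus $\rho$ and $\kappa$ are comparable there to their values at $t_1$, which we denote by the same letters. We claim that
\begin{equation}\label{claim}
\int_{s_1}^{s_2}|V|ds\le C\rho,\qquad N(t_2)\le C(d_1/d_2)^{1+C_1/L}N(t_1).
\end{equation}

The claim implies the proposition. Indeed, $|U|dt=|V|ds$ and $|U|^2r^2dt=|V|^2ds$, so the first inequality gives \eqref{k2}. Multiply the second over consecutive subintervals. The ratios telescope, and $(d(Z(t'))/d(Z(t)))^{C_1/L}\le C$ because $\s^2\le d\le R$ on $A$. This gives \eqref{k1}.

To prove \eqref{claim}, note that $|\bar a|\le C\rho^3/\tau$ and $\rho^2\ge\tau$. Hence
\begin{equation}\label{speed}
|U|\le|\bar a|r^{-2}+Cr^{-1}\le C\rho/\tau\qquad\text{whenever }r\ge\rho .
\end{equation}
As $|\na r|\le C$, either $r\ge\rho$ on all of $[t_1,t_2]$, or $r\le C\rho$ on all of it. We distinguish three cases, using a large constant $C_2$.

\smallskip
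\emph{Case 1: $r\ge\rho$.} By \eqref{speed}, the length $\int|V|ds$ is at most $C\rho$, and $N\asymp|p|$. By \eqref{p1},
$$|DU|+|\dot d/d|\le C(r^{-2}+L+|U|/r)\le C/\tau.$$
So $d_1\asymp d_2$ and $N(t_2)\le CN(t_1)$. For type (T$_0$) this is the only case, since the path stays at distance $\ell/2$ from $\zeta$.

\smallskip
\emph{Case 2: $r\le C\rho$ and $|\bar a(t_1)|\ge C_2\rho$.} For large $C_2$, \eqref{p1} and \eqref{abar} give $|V-\bar a(t_1)e_1|\le\frac12|\bar a(t_1)|$. The first coordinate of $Z$ is thus monotone, with speed comparable to $|V|$ and to $|\bar a(t_1)|$. It varies by at most $C\rho$. Since $\rho^3\le2\tau|\bar a(t_1)|$, we get
$$\int|V|ds\le C\rho,\qquad S\le C\rho/|\bar a(t_1)|\le C\tau/\rho^2\le C .$$
Then \eqref{p1} gives $|\log(d_1/d_2)|\le C(S+L\tau)\le C$. By \eqref{pq} and \eqref{V1}, the logarithmic derivative of $|p|+\kappa(t_1)|q|$ is at most $C(1+Lr^2+\rho/\kappa+\kappa L|V|)$. Its integral is at most $C(S+L\tau+S\rho^2/\tau)\le C$. This proves \eqref{claim}. For type (T$_1$), Cases 1 and 2 are the only ones.

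\smallskip
\emph{Case 3: $r\le C\rho$ and $|\bar a(t_1)|<C_2\rho$.} The type is now (T$_+$), so $b\ge c$. From $\rho^3\le\tau^{3/2}+C_2\tau\rho$ we get $\rho\asymp\kappa\asymp\tau^{1/2}$ and $|V|\le C\rho$. Hence $\er\le C(\tau^{1/2}+c_0+1/L)$ is as small as we wish.

Along the path, $V'=DV\,V+r^2\pd_tV$. By \eqref{p2} and \eqref{V1}, almost everywhere,
$$(|V_1|-|V_2|)'\ge b(|V_1|+|V_2|)-C\er|V|-Cr^2\ge\tfrac c2|V|-Cr^2 .$$
Integration gives $\int|V|ds\le C(\rho+\tau)\le C\rho$. It follows that $\int(\er+r)ds\le C(1+S/L)$. By \eqref{p2} again,
$$cS\le\int b\,ds\le\log(d_1/d_2)+C(1+S/L).$$
For large $L$ this implies $S\le C(\log(d_1/d_2)+C)$. Therefore, for any fixed $C'$, there is $C_1$ such that
\begin{equation}\label{bS}
\exp\Bigl(\int b\,ds+C'S/L\Bigr)\le C(d_1/d_2)^{1+C_1/L}.
\end{equation}

Let $C_3$ be such that $|\na(r^2)|\le C_3r$, and define
$$k(s)=\kappa e^{-c(s_2-s)}+C_3\int_s^{s_2}e^{-c(\bar s-s)}r(\bar s)\,d\bar s .$$
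Then $k'=ck-C_3r$, $k(s_2)=\kappa$, $0<k\le C\kappa$ and $\int k\,ds\le C(1+S/L)$. By \eqref{pq}, \eqref{p2} and \eqref{V1},
$$(|p|+k|q|)'\le\bigl(b+C\er+Ck(1+L|V|)\bigr)|p|+ck|q| .$$
We have $c\le b$ and $\int kL|V|ds\le C\kappa L\rho\le C$. Gronwall's lemma gives
$$N(t_2)\le C\exp\Bigl(\int b\,ds+C'S/L\Bigr)N(t_1),$$
and \eqref{bS} completes the proof of \eqref{claim}.
\end{proof}

Set $\lambda=(2+\log C_0)/\tau$. For an invertible $2\times2$ matrix, the operator norm satisfies
\begin{equation}\label{mat}
\|\mathsf A^{-1}\|=\|\mathsf A\|/|\det\mathsf A| .
\end{equation}
The flow preserves $r^2dz$, so its Jacobian and the inverse of its Jacobian are $O(\s^{-6})$. Also $m\le C\s^{-6}$. Apply Proposition \ref{key}, after reversing time if the type is (T$_-$). With \eqref{mat}, it gives on every path the crude bound
\begin{equation}\label{crude}
\|DZ_{t',t}(Z(t))\|+\|DZ_{t,t'}(Z(t'))\|\le Ce^{\lambda|I|}\s^{-14}.
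\end{equation}

\subsection{Estimate of the iterated kernels}
For $f\ge0$ on $I\times A$ and $(t,z)\in I\times A$, define
\begin{align*}
\cP f(t,z)&=\int e^{-\lambda(t-t')}\|DZ_{t',t}(z)\|\,f(t',Z_{t',t}(z))\,dt',\\
\cK f(t,z)&=\int_A\frac{f(t,y)}{(|z-y|+\s)^2}\,dy .
\end{align*}
The first integral runs over those $t'\in[t_0,t]$ for which the trajectory on $[t',t]$ is a path. Restricting it to $j$-paths defines $\cP_j$.

\begin{lemma}\label{iter}
Let $h\ge0$ belong to $L^2(I)$, and regard it as a function on $I\times A$. Whatever the type of endpoint $j$, for all $n\ge0$,
$$\Bigl\|\int_A\cP_j(\cK\cP_j)^nh\,dz\Bigr\|_{L^2(I)}\le(CL\tau)^{n+1}\|h\|_{L^2(I)}.$$
\end{lemma}

\begin{proof}
Assume first that the type is not (T$_-$). Let
$$\hat h(t)^2=\frac1\tau\int_{t_0}^te^{-2(t-t')/\tau}h(t')^2dt'.$$
Then $\|\hat h\|_{L^2}\le\|h\|_{L^2}$, and $\hat h(t')\le e^{(t-t')/\tau}\hat h(t)$ for $t'\le t$. By \eqref{k1},
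$$\cP_jf(t,z)\le\frac{C_0}{d(z)}\int e^{-2(t-t')/\tau}m(t')\,d(Z(t'))\,f(t',Z(t'))\,dt' .$$
Cut this integral into pieces of length $\tau$ and use \eqref{k2}. For $f=h$, use also $d\le Cr$ and the Cauchy--Schwarz inequality. We find
$$\cP_jh\le C\tau\,\hat h/d,\qquad\cP_j(\hat h/d)\le C\tau\,\hat h/d .$$
Next, integrating first in the angular variable, and then separating $x\le d(z)/2$ from $x>d(z)/2$,
$$\cK(1/d)(z)\le C\int_{\s^2}^R\frac{dx}{x(|x-d(z)|+\s)}\le\frac{CL}{d(z)} .$$
Since $\int_Adz/d\le CL$, the estimate follows.

For type (T$_-$) we take adjoints in $L^2(I\times A)$. The operator $\cK$ is symmetric. By \eqref{mat} and a change of variables,
$$\cP_j^*f(t',z')=\int e^{-\lambda(t-t')}\|DZ_{t,t'}(z')\|\,f(t,Z_{t,t'}(z'))\,dt,$$
where $t\ge t'$ runs over the times giving a $j$-path. This is the operator $\cP_j$ of the time-reversed solution, for which the type is (T$_+$). So the adjoint of $h\mapsto\int_A\cP_j(\cK\cP_j)^nh\,dz$ has already been estimated on $L^2(I)$.
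\end{proof}

\section{Passing to the limit}

Fix $M$. Let $(\tilde u,\tilde\om)$ be a solution on $[0,\T]$ outside $\cC$, with
\begin{equation}\label{bounds}
|\tilde\gamma|\le M,\qquad|\tilde\om_0|\le M\mathbf 1_{B(0,M)} .
\end{equation}
Constants may now depend on $M$, but not otherwise on this solution or on $\cC$. By the remarks after Lemma \ref{renorm}, we can choose $R$ so that $w$ and $\tilde w$ are supported in $E_{R-1}$ and $\tilde T(B(0,M)\setminus\cC)\subset E_R$.

Call $\f\in C^1(\overline E)$ \emph{admissible} if $\f=0$ on $\pd E$ and $|\na\f|\le1$. Then $|\f|\le d$. With $\pm$ denoting positive and negative parts, define
$$\cD(t)=\e^{1/4}+|\tilde\alpha-\alpha|+\sum_\pm\ \sup_{\f\text{ admissible}}\int_E(\tilde\mu^\pm-\mu^\pm)(t)\,\f .$$

\subsection{Stability on a short interval}

\begin{proposition}\label{short}
If $|I|>0$ is small enough, independently of $(\tilde u,\tilde\om)$ and $\cC$, then $\cD(t)\le C\cD(t_0)^{1/54}$ on $I$. The constant may depend on $|I|$.
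\end{proposition}

\begin{proof}
Since $\cD$ is bounded, it suffices to show, for all small $\s$, that $\cD(t_0)\le\s^{18}$ implies $\cD\le C\s^{1/3}$ on $I$. Under this assumption $\sqrt\e\le\s^{36}$. So, on $E_R\cap\{d\ge\s^2\}$, Lemmas \ref{F}--\ref{vel} give $J\ge\s^4/C$, $|\tilde J-J|\le C\s^{34}$, $|\tilde v|\le C$, and hence
\begin{equation}\label{err}
|v-JU|+|v-\tilde JU|\le C\s,\qquad|\tilde v-v-K_\s[\tilde\mu-\mu]|\le C\s .
\end{equation}
We enlarge $c_*$ so that it also bounds $|\tilde v|/\tilde J$ on this set outside the disks $B(\zeta_j,\ell/2)$.

\smallskip
\emph{Step 1: the cutoff.} We show that, on $I$,
\begin{equation}\label{cut}
\int(1-\chi^2)(|\mu|+|\tilde\mu|)+\int\bigl(|w\,v\cdot\na\chi|+|\tilde w\,\tilde v\cdot\na\chi|\bigr)\le C\s^2L .
\end{equation}
The factor $\Phi(d/\s^2)$ is handled by Lemmas \ref{conf} and \ref{vel}(iii). The second factor of $\chi$ equals $1$ on the supports. If endpoint $j$ has type (T$_0$), apply \eqref{weak} to $|\tilde w|$ with the test function
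$$\Phi(d/\s^2)\Bigl[1-\Phi\Bigl(\frac{|z-\zeta_j|+c_*(t-t_0)}\ell-2\Bigr)\Bigr].$$
The initial term is at most $C\s^{-2}\cD(t_0)$, because $w(t_0)=0$ on $B(\zeta_j,5\ell)$. The derivatives of the bracket make a nonpositive contribution, and those of $\Phi(d/\s^2)$ contribute $O(\s^2L)$. Thus $\int_{B(\zeta_j,2\ell)}|\tilde\mu(t)|\le C\s^2L$. As $|\tilde w\tilde v|\le c_*|\tilde\mu|$ on $A\cap B(\zeta_j,2\ell)$, this proves \eqref{cut}.

\smallskip
\emph{Step 2: duality.} On $I\times A$, define the bounded function $f=e^{-\lambda(t-t_0)}(|\tilde v-v|+\s)$. In Step 4 we shall take $\tau=c_1/L$, with $c_1$ independent of $\s$ and $I$. Then $\lambda$ is a fixed multiple of $L$, and we require $I$ to be so short that
$$e^{\lambda|I|}\le\s^{-1/4}.$$
Let $\f\in C^1$ be supported in $A$, with $|\f|\le C\s^{-1}$ and $|\na\f|\le C\s^{-2}$. We claim that
\begin{equation}\label{dual}
\Bigl|\int\chi\f\,(\tilde\mu^\pm-\mu^\pm)(t)\Bigr|\le C\s L+Ce^{\lambda(t-t_0)}\int_A|\na\f|\,\cP f(t,z)\,dz .
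\end{equation}
The function $\phi(t',\cdot)=\f\circ Z_{t,t'}$ is transported by $U$. Using $\chi\phi$ in \eqref{weak},
$$\Bigl[\int\chi\phi\,\tilde\mu^\pm\Bigr]_{t_0}^t=\int_{t_0}^t\!\!\int\chi\tilde w^\pm(\tilde v-\tilde JU)\cdot\na\phi+\int_{t_0}^t\!\!\int\phi\,\tilde w^\pm\tilde v\cdot\na\chi .$$
Subtract the same identity without tildes. By \eqref{crude}, $|\na(\chi\phi(t_0))|\le C\s^{-17}$, so the initial terms differ by $O(\s)$. The last integrals are $O(\s L)$ by \eqref{cut}. By \eqref{err}, the remaining ones are bounded by
$$C\int_{t_0}^t\!\!\int_Ae^{\lambda(t'-t_0)}f(t',z')\,\|DZ_{t,t'}(z')\|\,|\na\f|(Z_{t,t'}(z'))\,dz'dt' .$$
The change of variables $z=Z_{t,t'}(z')$ and \eqref{mat} give \eqref{dual}.

\smallskip
\emph{Step 3: the velocity.} For $z\in A$, take for $\f$ a component of $\chi K_\s(z,\cdot)$. Since $K_\s(z,\cdot)$ vanishes on $\pd E$, we have $|K_\s(z,y)|\le Cd(y)(|z-y|+\s)^{-2}$ for $d(y)\le2\s^2$. Hence $|\na\f(y)|\le C(|z-y|+\s)^{-2}$. By \eqref{cut}, $|K_\s[(1-\chi^2)(\tilde\mu-\mu)]|\le C\s L$. Thus \eqref{err} and \eqref{dual} give
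\begin{equation}\label{ineq}
f\le C\s L+C\cK\cP f\qquad\text{on }I\times A .
\end{equation}

\smallskip
\emph{Step 4: separation of the endpoints.} The two endpoints may have different types, so we localize. Let
$$\xi_j(t,z)=\Phi\Bigl(\frac{|z-\zeta_{3-j}|-c_*(t-t_0)}\ell\Bigr),\qquad f_j=\xi_j^2f .$$
We have $\max(\xi_1,\xi_2)=1$, and $\xi_j$ is nonincreasing along trajectories. A path ending at a point where $\xi_j>0$ is therefore a $j$-path, and
$$\xi_j^2\,\cP f\le\cP_jf_j,\qquad\cP f\le\cP_1f_1+\cP_2f_2 .$$
Set $h(t)=\s L+\sum_j\int_A\cP_jf_j(t,z)\,dz$, which is bounded by \eqref{crude}. Multiply \eqref{ineq} by $\xi_j^2$ and use $\xi_j(t,z)^2\le2\xi_j(t,y)^2+C|z-y|^2$. This gives
$$f_j\le C(h+\cK\cP_jf_j).$$
Iterating $n$ times and applying Lemma \ref{iter},
$$\Bigl\|\int_A\cP_jf_j\,dz\Bigr\|_{L^2(I)}\le\sum_{i=1}^n(CL\tau)^i\|h\|_{L^2(I)}+(CL\tau)^{n+1}\|f\|_{L^\infty}.$$
Here $C$ does not depend on $\s$, $\tau$ or $I$. Fix $\tau=c_1/L$ with $c_1\le c_0$ and $Cc_1\le1/5$, and let $n\to\infty$. We obtain $\|h\|_{L^2}\le\s L+\frac12\|h\|_{L^2}$, that is, $\|h\|_{L^2(I)}\le2\s L$.

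\smallskip
\emph{Step 5: conclusion.} Let $\f$ be admissible and $y(t)=\int\chi^2\f\,(\tilde\mu^\pm-\mu^\pm)(t)$. The gradients of $\chi\f$ and $\chi^2\f$ are bounded independently of $\s$. By \eqref{dual} applied to $\chi\f$, we have $|y|\le C\s^{-1/4}h$, so $\|y\|_{L^2(I)}\le C\s^{1/2}$. By \eqref{weak}, $|\dot y|\le C$. Averaging over subintervals of length $\s^{1/3}$ yields $|y|\le C\s^{1/3}$ on $I$. With \eqref{cut}, this gives $\cD\le C\s^{1/3}$.
\end{proof}

\subsection{Convergence of the whole family}

\begin{theorem}\label{stab}
Let $(u,\om)$ be a solution in $\Pi$ with data $(\om_0,\gamma)$ and no critical time in $[0,\T]$. For every $M$ there are $C,\beta>0$ with the following property. If $\cC$ is an obstacle at Hausdorff distance at most $\e\le\e_0$ from $\G$, and $(\tilde u,\tilde\om)$ is a solution outside $\cC$ satisfying \eqref{bounds}, then
$$\sup_{[0,\T]}\|\tilde u-u\|_{L^2(B(0,M))}\le C\delta^\beta,\qquad\delta=\e+|\tilde\gamma-\gamma|+\|\tilde\om_0-\om_0\|_{L^1}.$$
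Moreover, $\tilde\om\to\om$ in $C([0,\T];L^p(\R^2))$ as $\delta\to0$, for $1\le p<\infty$.
\end{theorem}

\begin{proof}
For admissible $\f$, extend $\f\circ\tilde T$ by zero on $\cC$. Then $|\f\circ\tilde T-\f\circ T|\le C\e^{1/4}$ on $B(0,M)$. Where $d\circ\tilde T\ge\e^{1/4}$ this follows from \eqref{Psi}; elsewhere it follows from $|\f|\le d$ and $|\tilde g-g|\le C\sqrt\e$. The area of $\cC$ is $O(\e)$. Changing variables back to $x$, we get $\cD(0)\le C\delta^{1/4}$. Divide $[0,\T]$ into $n$ equal intervals to which Proposition \ref{short} applies. Then $\cD\le C\cD(0)^{54^{-n}}$ on $[0,\T]$.

Suppose that $\cD(t)\le\s^{18}$ with $\s$ small. For $z\in E_R$, each component of $K_\s(z,\cdot)$ is $C\s^{-2}$ times an admissible function. So \eqref{err} gives $|\tilde v-v|\le C\s$ on $W=E_R\cap\{d\ge\s^2\}$. By conformal invariance, \eqref{Psi} and the H\"older continuity of $v$,
$$\|\tilde u-u\|_{L^2(\tilde F(W))}=\|\tilde v-D\Psi^t\,v\circ\Psi\|_{L^2(W)}\le C\s .$$
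The rest of $B(0,M)$ lies in $\cC\cup\tilde F(\{d\le\s^2\})\subset\{g\le C\s^2\}$. There both velocities have $L^2$ norm $O(\s)$, by Lemma \ref{vel}(ii). Hence $\|\tilde u-u\|_{L^2(B(0,M))}\le C\cD^{1/18}$; when $\cD$ is not small this follows directly from Lemma \ref{vel}. The first claim is proved.

Now let $\delta_n\to0$ and $t_n\to t$. Taking curls on compact subsets of $\Pi$, we see that $\tilde\om_n(t_n)\rightharpoonup\om(t)$ in $L^2$. The $L^2$ norms converge, since they are conserved in time. So the convergence is strong. As $\om\in C([0,\T];L^2)$, and the vorticities and their supports are uniformly bounded, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)--(c)]
Apply Theorem \ref{stab} with $\cC=\G$ and $\delta=0$ for the uniqueness, and with $\cC=\cC_\e$ for (b) and (c). If two solutions with the same data had first critical times $t_1^*<t_2^*$, they would agree at $t_1^*$. This time would then be critical for both, a contradiction.
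\end{proof}

\section{Generic data}

Fix $\gamma$ and $\T$. We call a solution in $\Pi$ \emph{interior} if $\om\in C([0,\T];C^1)$ and its support is a compact subset of $[0,\T]\times\Pi$. Such a solution has no critical time, but this property need not survive an $L^1$ perturbation. We first construct interior solutions, and then perturb them so that the endpoints are never stagnation points.

We use the following classical bootstrap. Suppose that the vorticity of a solution is transported from a $C^1_c$ function along trajectories which stay in a compact subset of $\Pi$. The velocity is log-Lipschitz there, so the flow and the vorticity are H\"older continuous. By interior Schauder estimates, $u\in C([0,\T];C^{1,\nu}_{\rm loc}(\Pi))$ for some $\nu>0$. Hence the flow is $C^1$ and the solution is interior. The bounds depend only on $\T$, $\gamma$, the compact set and the $C^1$ norm of the data.

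\subsection{Removing the particles which approach the arc}

\begin{lemma}\label{remove}
Let $\om_0\in C^\infty_c(\Pi)$. There are interior solutions with data $(\om_{0,\eta},\gamma)$ such that $|\om_{0,\eta}|\le|\om_0|$ and $\om_{0,\eta}\to\om_0$ in $L^1$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $w_0=\om_0\circ F$, and take $\eta$ so small that $d\ge10\eta$ on $\supp w_0$. The function $J_\eta=J+1-\Phi(2d/\eta)$ has a positive lower bound and equals $J$ for $d\ge\eta$. Let $\mathcal Z$ be the closed convex set of continuous functions $w$ on $[0,\T]\times\overline E$ which vanish for $|z|\ge R$ and satisfy $|w|\le\|\om_0\|_{L^\infty}$ and $\int J|w(t)|\le\|\om_0\|_{L^1}$.

For $w\in\mathcal Z$, define $v$ by \eqref{BS} with $\alpha=\gamma+\int Jw(0)$. The field $v/J_\eta$ is tangent to $\pd E$ and log-Lipschitz, uniformly in $w$. Its flow $Y_t$ preserves $J_\eta dz$. The maps $Y_t^{\pm1}$ are H\"older continuous in $(t,y)$, uniformly in $w$, and depend continuously on $w$. By \eqref{far} we may fix $R$, independent of $\eta$, so that $Y_t(\supp w_0)\subset E_{R-1}$.

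Put $d_*(y)=\min_{t\le\T}d(Y_t(y))$. Choose a radius, independent of $w$, over which $d_*$ varies by at most $\eta$ near $\supp w_0$. Let $\theta_w$ be the mollification of $\Phi(d_*/2\eta)$ at this radius. Then $0\le\theta_w\le1$. On $\supp w_0$, we have $\theta_w=0$ where $d_*<\eta$, and $\theta_w=1$ where $d_*>5\eta$.

The function $(\theta_ww_0)\circ Y_t^{-1}$ is supported in $\{d\ge\eta\}$, where $J_\eta=J$, so it belongs to $\mathcal Z$. We have thus defined a continuous map from $\mathcal Z$ to itself, with equicontinuous range. By Schauder's theorem it has a fixed point. This fixed point is transported by $v/J$, so it is an interior solution with initial value $\theta_ww_0$.

If $y\in\supp w_0$ and $\theta_w(y)\ne1$, then $\Phi(d/5\eta)$ goes from $1$ to $0$ along the trajectory of $y$. Integrating over such $y$, and using the invariance of $J_\eta dz$ and Lemma \ref{vel}(iii),
$$\int_{\supp w_0\cap\{\theta_w\ne1\}}J\le\int_0^\T\!\!\int|v\cdot\na[\Phi(d/5\eta)]|\le C\eta\log(1/\eta).\qedhere$$
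\end{proof}

\begin{remark}\label{exist}
This lemma does not use Sections 4 and 5, and it gives global existence for any $\om_0\in L^\infty_c$. Take interior solutions on $[0,n]$ whose data are uniformly bounded, are supported in a fixed ball, and tend to $\om_0$ in $L^1$. Their supports grow at most linearly. By \eqref{weak}, the functions $t\mapsto\int Jw_n\f$ are equi-Lipschitz on bounded intervals. Along a subsequence, $w_n(t)$ therefore converges weakly-$*$ for every $t$. Then $v_n$ converges pointwise and boundedly, and the limit is a solution.
\end{remark}

\subsection{Removing the stagnation times}

\begin{lemma}\label{sard}
Let $\bar\om\not\equiv0$ be an interior solution, and $\mathcal U\Subset[0,\T]\times\Pi$ a relatively open neighborhood of its support. Then $\bar\om$ is a limit in $C([0,\T];C^1)$ of interior solutions with circulation $\gamma$, supported in $\mathcal U$, for which $(a_j,b_j)\ne(0,0)$ on $[0,\T]$ for $j=1,2$.
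\end{lemma}

\begin{proof}
Let $m_0=\max|\bar\om(t)|$, which does not depend on $t$. Let $\cN$ be the set of interior solutions with circulation $\gamma$, supported in $\mathcal U$, and at distance less than $m_0/2$ from $\bar\om$ in $C([0,\T];C^1)$. Fix $j$ and $t_0$. It suffices to find $\delta>0$ such that the condition
\begin{equation}\label{good}
(a_j,b_j)(t)\ne(0,0)\qquad\text{for all }t\in[0,\T]\text{ with }|t-t_0|\le\delta
\end{equation}
holds on a dense subset of $\cN$. Indeed this condition is open, and finitely many such intervals cover $[0,\T]$.

By \eqref{ab} and $\alpha=\gamma+\int\om$, we have $(a_j,b_j)=(\gamma/2\pi,0)+\int\om\,(k_1,k_2)\,dx$. The functions $k_1,k_2$ are harmonic in $\Pi$ and have singularities of different orders at $P_j$. So they are linearly independent on every open set. Choose $\f_1,\f_2\in C_c^\infty(\{|\bar\om(t_0)|>m_0/2\})$ with $\int\f_ik_l=\delta_{il}$.

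Let $\om\in\cN$. For small $p\in\R^2$, solve forward and backward in time from
$$\om^p(t_0)=\om(t_0)+p_1\f_1+p_2\f_2,$$
with circulation $\gamma$. Note that $\supp\om^p(t_0)\subset\supp\om(t_0)$. By Theorem \ref{stab}, $\om^p\to\om$ in $C([0,\T];L^4)$ as $p\to0$. Hence $u^p\to u$ locally uniformly on $[0,\T]\times\Pi$. For small $p$, the trajectories of $u^p$ issued from $\supp\om(t_0)$ therefore stay in $\mathcal U$. By the linear uniqueness following from Lemma \ref{renorm}, $\om^p$ is transported along them. The bootstrap gives uniform $C^{1,\nu}_{\rm loc}$ bounds on $u^p$, so the velocities and the flows converge in $C^1$. Thus $\om^p\to\om$ in $C([0,\T];C^1)$, and $\om^p\in\cN$ for small $p$.

The following constants depend on $\cN$ and the $\f_i$, but not on $\om\in\cN$. We have
$$(\pd_t+u^p\cdot\na)(\om^p-\om^{p'})=-(u^p-u^{p'})\cdot\na\om^{p'},$$
and $|u^p-u^{p'}|\le C\|(\om^p-\om^{p'})(t)\|_{L^\infty}$ on $\mathcal U$. Gronwall's lemma gives $\|\om^p-\om^{p'}\|_{L^\infty}\le C|p-p'|$. Let $X(t,p)$ be the pair $(a_j,b_j)(t)$ for $\om^p$. Since $\pd_tX_l=\int\om^pu^p\cdot\na k_l$,
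$$|\pd_tX|\le C,\qquad|\pd_tX(t,p)-\pd_tX(t,p')|\le C|p-p'|,\qquad X(t_0,p)=X(t_0,0)+p .$$
Take $\delta=1/(2C)$. Then $|X(t,p)-X(t,p')|\ge\frac12|p-p'|$ for $|t-t_0|\le\delta$. If $X(t,p)=X(t',p')=0$ for two such times, it follows that $|p-p'|\le2C|t-t'|$. The small parameters $p$ for which \eqref{good} fails thus lie in a Lipschitz image of a subset of $\R$, which has measure zero in $\R^2$. So \eqref{good} holds for some arbitrarily small $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $\mathcal O_\T$ be the set of $\om_0\in\mathcal X$ having a solution with $(a_j,b_j)\ne(0,0)$ on $[0,\T]$ for $j=1,2$. By Lemma \ref{stag}, $t^*>\T$ on $\mathcal O_\T$.

If $\tilde\om_0\to\om_0\in\mathcal O_\T$ in $\mathcal X$, Theorem \ref{stab} gives $\tilde\om\to\om$ in $C([0,\T];L^1)$, boundedly. Hence $\tilde w\to w$ in $C([0,\T];L^1)$, and the coefficients \eqref{ab} converge uniformly. So $\mathcal O_\T$ is open.

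The nonzero smooth functions with compact support in $\operatorname{int}B_0\setminus\G$ and with maximum modulus less than $M$ are dense in $\mathcal X$. By Lemmas \ref{remove} and \ref{sard}, with $\mathcal U\cap\{t=0\}\subset B_0$, each of them is a limit of elements of $\mathcal O_\T$. So $\mathcal O_\T$ is dense. As $\mathcal X$ is complete, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ by Baire's theorem, and $t^*=\infty$ on it.
\end{proof}

\section*{List of notations}

\noindent\emph{Domains.} $\Pi=\R^2\setminus\G$; $E=\{|z|>1\}$; $d=|z|-1$; $\zeta_j\in\pd E$ corresponds to the endpoint $P_j$; $A=\supp\chi$ (Section 4.1).

\smallskip
\noindent\emph{Functions.} $T:\Pi\to E$ is conformal, $F=T^{-1}$ and $J=|F'|^2$; $w=\om\circ F$, $\mu=Jw$ and $v$ are given in \eqref{BS}; $a_j,b_j$ are given in \eqref{ab}; $V$ is $v$ regularized at scale $\s$, and $L=\log(1/\s)$; $r^2=J+\s^6$, and $Z$ is the flow of $U=V/r^2$. A tilde refers to the flow outside the obstacle $\cC$.

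\end{document}
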